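# Tight Hamilton cycles in uniformly dense 3-graphs: the threshold above one third

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Han and Liu proved that a large $(\rho,d)$-dense 3-graph with minimum codegree $(1/3+\alpha)n$ has a tight Hamilton cycle once $\rho$ is small in terms of $\alpha$ and $d$. They asked whether codegree $n/3$ is already enough. We show that it is not, and determine how much more is needed. For $d<1-1/\sqrt2$ and small $\rho>0$, the asymptotic threshold is the root $\delta>1/3$ of $d\,\delta(1-\delta)(\delta-1/3)=\rho$ nearest to $1/3$. We also prove that for all $\rho$ and $d$ the threshold is at most $1/3+1200\rho/d$.

## 1 Introduction

A *3-graph* $H$ is a collection $E(H)$ of triples, called edges, from a vertex set $V(H)$. A *closed walk* of length $\ell$ in $H$ is a cyclic sequence of $\ell$ vertices in which any three consecutive terms form an edge. It is a *tight Hamilton cycle* if every vertex occurs exactly once. This paper concerns the interaction of two kinds of hypothesis that produce such cycles, one on degrees and one on the distribution of the edges.

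### 1.1 Minimum degree conditions

For distinct vertices $x,y$, write $N(xy)$ for the set of vertices $z$ such that $xyz$ is an edge. The *minimum codegree* $\delta_2(H)$ is the least value of $|N(xy)|$. Rödl, Ruciński and Szemerédi [12] obtained the following counterpart of Dirac's theorem, in which the constant $1/2$ is optimal.

**Theorem 1.** *For each $\alpha>0$, every 3-graph $H$ of sufficiently large order $n$ with $\delta_2(H)\ge(1/2+\alpha)n$ has a tight Hamilton cycle.*

### 1.2 Quasirandomness conditions

The extremal examples for Theorem 1 contain large regions with no edges. The next notion, which goes back to Erdős and Sós [6], excludes such regions.

**Definition.** For $X_1,X_2,X_3\subseteq V(H)$, let $e(X_1,X_2,X_3)$ count the triples in $X_1\times X_2\times X_3$ that form an edge. Given $\rho>0$ and $0<d\le1$, an $n$-vertex 3-graph is *$(\rho,d)$-dense* if
$$e(X_1,X_2,X_3)\ge d|X_1||X_2||X_3|-\rho n^3$$
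for all such sets. Let $\tau(\rho,d)$ be the infimum of those $\delta$ for which every $(\rho,d)$-dense 3-graph of sufficiently large order $n$ with $\delta_2(H)\ge\delta n$ has a tight Hamilton cycle.

Aigner-Horev and Levy [1] asked for this threshold when $\rho$ is very small. Stronger density conditions were treated by Araújo, Piga and Schacht [3, 4]. Shu [13] and Lin, Wang and Zhou [10] recently gave constructions and sharp results as $\rho\to0$. The result closest to ours is due to Chen, Han and Liu [5], whose proof uses hypergraph regularity.

**Theorem 2.** *For all $d,\alpha>0$ there is $\rho>0$ such that $\tau(\rho,d)\le1/3+\alpha$.*

They showed that $1/3$ cannot be lowered, and left open whether the linear term $\alpha n$ is necessary. Specifically, [5, Problem 9.1] asks whether every sufficiently large $(\rho,d)$-dense 3-graph with $\delta_2(H)\ge n/3$ has a tight Hamilton cycle.

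### 1.3 New results

We answer this question in the negative and find the precise size of the missing term. Put
$$h(\delta)=\delta(1-\delta)(\delta-1/3),$$
and note that $h$ is increasing on $[1/3,1/2]$.

**Theorem 3.** *Let $0<d<1-1/\sqrt2$. There is $\rho_0>0$ such that, for $0<\rho<\rho_0$, the threshold $\tau(\rho,d)$ is the unique $\delta\in(1/3,1/2)$ with $d\,h(\delta)=\rho$. In particular,*
$$\tau(\rho,d)=\frac13+\frac{9\rho}{2d}+O\!\left(\frac{\rho^2}{d^2}\right).$$

Our second theorem makes no assumption on the parameters. It strengthens Theorem 2 to a linear relation between $\rho$ and $\alpha$.

**Theorem 4.** *For all $\rho>0$ and $0<d\le1$ we have $\tau(\rho,d)\le 1/3+1200\rho/d$.*

The lower bound in Theorem 3 comes from the next proposition. Its case $\delta=1/3$ already gives a counterexample to the question above for every $\rho>0$.

**Proposition 5.** *For each $0<d<1-1/\sqrt2$ there is $\delta_0\in(1/3,1/2)$ with the following property. If $1/3\le\delta\le\delta_0$, $\rho>d\,h(\delta)$ and $n$ is sufficiently large, then some $n$-vertex 3-graph $H$ satisfies*

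(a) *$H$ is $(\rho,d)$-dense,*

(b) *$\delta_2(H)\ge\delta n$,*

(c) *$H$ has no tight Hamilton cycle.*

*A single value of $\delta_0$ serves for all $d\le1/4$.*

**Remarks.**

- Since $h(\delta)\le(\delta-1/3)/4$, Theorem 4 and Proposition 5 show that $\tau(\rho,d)-1/3=\Theta(\rho/d)$ for all $0<\rho\le d\le1/4$, with absolute implied constants.
- The upper bound in Theorem 3 holds for every $d$, whenever $\rho<10^{-7}d^2$. Only the construction needs $d<1-1/\sqrt2$.

We do not determine $\tau(\rho,d)$ exactly outside the range of Theorem 3.

**Problem.** Find $\tau(\rho,d)$ when $\rho$ is comparable with $d$.

### 1.4 Structure and notation of this paper

Section 2 recalls a Hamiltonicity criterion of Lang and Sanhueza-Matamala, states four key lemmas, and deduces Theorems 3 and 4. The lemmas are proved in Section 3, and Proposition 5 in Section 4.

We call $G$ an *$(m,\delta,\rho,d)$ 3-graph* if it has $m$ vertices, is $(\rho,d)$-dense and satisfies $\delta_2(G)\ge\delta m$. We often use the fact that in such a 3-graph
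$$e(X_1,X_2,X_3)=0\quad\text{implies}\quad \rho m^3\ge d|X_1||X_2||X_3|.\tag{1}$$

## 2 Hamilton frameworks

Our plan is to pass to a random subgraph of bounded order, which inherits both hypotheses. In this subgraph we single out one connected piece and show that it has neither a divisibility obstruction nor a space obstruction. A general theorem then supplies the cycle.

A set of edges is *tightly connected* if any two of its members are joined by a sequence of members in which consecutive edges share two vertices. A *tight component* is a maximal tightly connected set of edges, regarded as a spanning subgraph. A *perfect fractional matching* assigns nonnegative weights to the edges so that the weights at each vertex sum to one.

Let $\mathcal P$ be a family of $m$-vertex 3-graphs. A *Hamilton framework* for $\mathcal P$ assigns to each $G\in\mathcal P$ a subgraph $F(G)$ such that

- **(F1)** $F(G)$ is a tight component of $G$;
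- **(F2)** $F(G)$ has a perfect fractional matching;
- **(F3)** $F(G)$ has a closed walk of length $1\pmod 3$;
- **(F4)** $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\mathcal P$ arise by deleting distinct vertices from one $(m+1)$-vertex 3-graph.

We use the 3-uniform case of the framework theorem of Lang and Sanhueza-Matamala [9].

**Theorem 6.** *Let $m$ be sufficiently large, and let $n$ be sufficiently large in terms of $m$. Let $\mathcal P$ be a family of $m$-vertex 3-graphs that has a Hamilton framework, and let $H$ be an $n$-vertex 3-graph. Suppose that, for each set $R$ of six vertices, at least a $(1-1/m^2)$-fraction of the $m$-sets containing $R$ induce members of $\mathcal P$. Then $H$ has a tight Hamilton cycle.*

The first key lemma transfers our hypotheses to samples.

**Lemma 7** (Sampling lemma). *Let $\delta'<\delta$ and $\rho'>\rho$. Let $m$ be sufficiently large, and $n$ sufficiently large in terms of $m$. If $H$ is an $(n,\delta,\rho,d)$ 3-graph and $R$ is a set of six vertices, then a uniformly random $m$-set containing $R$ induces an $(m,\delta',\rho',d)$ 3-graph with probability at least $1-1/m^2$.*

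The second identifies the component that we shall use.

**Lemma 8** (Component lemma). *Let $G$ have $m$ vertices and $\delta_2(G)\ge\delta m$, where $\delta>1/3$. Then $G$ has at most two tight components. Moreover, there is a unique component $F(G)$ for which the set $Y(G)$ of vertices lying in no edge outside $F(G)$ is nonempty, and*
$$|Y(G)|\ge\Big(1-\frac1{3\delta}\Big)m.$$

Call a triple $(\delta,\rho,d)$ *admissible* if $1/3<\delta\le1/2$ and at least one of the following holds:

(i) $\rho<d(\delta-1/3)/1200$;

(ii) $\rho<d\,h(\delta)$ and $\rho<10^{-7}d^2$.

In either case $\rho<d/100$. In the last two lemmas, $(\delta,\rho,d)$ is admissible, $m$ is sufficiently large, and $G$ is an $(m,\delta,\rho,d)$ 3-graph.

**Lemma 9** (Closed walk lemma). *$F(G)$ has a closed walk of length $1\pmod3$.*

**Lemma 10** (Fractional matching lemma). *$F(G)$ has a perfect fractional matching.*

*Proof of Theorems 3 and 4.* We first show that $\tau(\rho,d)\le\delta$ whenever $(\delta,\rho,d)$ is admissible. Choose an admissible triple $(\delta',\rho',d)$ with $\delta'<\delta$ and $\rho'>\rho$. Take $m$ large, and let $\mathcal P$ consist of all $(m,\delta',\rho',d)$ 3-graphs. Lemmas 8, 9 and 10 give (F1), (F2) and (F3).

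For (F4), suppose that $G=K-u$ and $G'=K-u'$ belong to $\mathcal P$. By Lemma 8 we can choose distinct vertices $y\in Y(G)$ and $y'\in Y(G')$ outside $\{u,u'\}$. The pair $yy'$ lies in an edge of $G$ avoiding $u'$. This edge belongs to $F(G)$ because it contains $y$, and to $F(G')$ because it contains $y'$. Hence $F(G)\cup F(G')$ is tightly connected. Lemma 7 and Theorem 6 now give $\tau(\rho,d)\le\delta$.

If $1/3+1200\rho/d<1/2$, then Theorem 4 follows from (i). Otherwise it follows from Theorem 1.

For Theorem 3, let $\rho_0=\min\{10^{-7}d^2,\,d\,h(\delta_0)\}$, with $\delta_0$ as in Proposition 5. Given $0<\rho<\rho_0$, let $\delta^*\in(1/3,\delta_0)$ satisfy $d\,h(\delta^*)=\rho$. Every $\delta\in(\delta^*,1/2]$ satisfies (ii), so $\tau(\rho,d)\le\delta^*$. Proposition 5 applies to every $\delta\in[1/3,\delta^*)$, so $\tau(\rho,d)\ge\delta^*$. The expansion follows from $h(1/3+\alpha)=2\alpha/9+\alpha^2/3-\alpha^3$. ∎

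## 3 Proofs of the key lemmas

### 3.1 The sampling lemma

For density we use the subsampling argument of Alon, Fernandez de la Vega, Kannan and Karpinski [2].

*Proof of Lemma 7.* Put $\ell=m-6$ and choose $v_1,\dots,v_\ell\in V(H)$ independently and uniformly. With probability tending to one as $n\to\infty$, these vertices are distinct and lie outside $R$. Conditional on this event, they form a uniformly random $\ell$-set outside $R$. So it suffices to show that each of the two required properties fails with probability $e^{-\Omega(m)}$.

For codegrees, condition on any two members of the list consisting of $R$ and $v_1,\dots,v_\ell$. If they are distinct, each of at least $\ell-2$ other members independently completes an edge with probability at least $\delta$. Hoeffding's inequality and a union bound give the required estimate.

For density, define $f(x,y,z)=d-\mathbf 1[xyz\in E(H)]$ and
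$$\Delta=\max_{I_1,I_2,I_3\subseteq[\ell]}\ \frac1{\ell^3}\sum_{(a,b,c)\in I_1\times I_2\times I_3}f(v_a,v_b,v_c).$$
Changing one $v_i$ changes $\Delta$ by at most $3/\ell$. Also, the vertices of $R$ occur in only $O(m^2)$ triples. By the bounded differences inequality, it is therefore enough to prove that $\mathbb E\Delta\le\rho+o(1)$ as $\ell\to\infty$, uniformly in $H$.

Fix an integer $q$. Given the $v_i$, take sets $I_1,I_2,I_3$ attaining the maximum, and choose $q$ independent uniform pairs $(b_t,c_t)\in[\ell]^2$. For $x\in V(H)$ put
$$g(x)=\frac1{\ell^2}\sum_{(b,c)\in I_2\times I_3}f(x,v_b,v_c),\qquad \hat g(x)=\frac1q\sum_{t=1}^q\mathbf 1[b_t\in I_2,\,c_t\in I_3]\,f(x,v_{b_t},v_{c_t}).$$
Then $\mathbb E|\hat g(x)-g(x)|\le q^{-1/2}$. Let $X_1=\{x:\hat g(x)>0\}$. Since
$$g(x)\mathbf 1[x\in X_1]\ge\max\{g(x),0\}-|\hat g(x)-g(x)|,$$
replacing $I_1$ by $\{a:v_a\in X_1\}$ lowers the normalised sum by at most $q^{-1/2}$ in expectation. Repeat this for $I_2$ and then $I_3$, with fresh pairs each time, to obtain $X_2,X_3\subseteq V(H)$.

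The triple $(X_1,X_2,X_3)$ is determined by the $6q$ chosen indices, the vertices with those indices, and $3q$ indicator values. Condition on the indices and their vertices, which leaves at most $8^q$ candidate triples. For each candidate, the corresponding normalised sum has expectation at most $\rho+O(q/\ell)$, because $H$ is $(\rho,d)$-dense. By bounded differences, its expected absolute deviation is $O(\ell^{-1/2})$. Hence
$$\mathbb E\Delta\le\rho+3q^{-1/2}+O(q/\ell)+O(8^q\ell^{-1/2}).$$
Let $\ell\to\infty$ and then $q\to\infty$. ∎

### 3.2 The component lemma

The bound of two components is known; it is attributed to Mycroft (see also [7, 5]), and we include a proof. The idea of applying uniform density with a set of vertices that see only one component comes from [5].

*Proof of Lemma 8.* All edges containing a given pair lie in one tight component, and we colour the pair by that component. Every edge is then a monochromatic triangle. Write $N_c(x)$ for the set of neighbours of $x$ in colour $c$. If $xy$ has colour $c$, then $N(xy)\subseteq N_c(x)\cap N_c(y)$. Consequently,
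$$N_c(x)\ne\emptyset\quad\text{implies}\quad|N_c(x)|\ge\delta m+1.\tag2$$
So each vertex sees at most two colours. Also no triangle $xyz$ has three different colours, since then $N(xy)$, $N(yz)$ and $N(xz)$ would be pairwise disjoint.

Suppose there are at least three colours. Join two colours if some vertex sees both. The resulting graph is connected, so we may name three colours so that some vertex $x$ sees $1$ and $2$, and some vertex $y$ sees $1$ and $3$. The pair $xy$ must have colour $1$. Now $N_2(x)$, $N_3(y)$ and $N(xy)$ are pairwise disjoint, and each has more than $m/3$ elements. This is impossible.

The lemma is clear if there is one colour, so suppose there are two. Let $r(v)$ and $b(v)$ be the two colour degrees of $v$. As in Goodman's formula [8], the number of triangles that are not monochromatic is $\frac12\sum_v r(v)b(v)$. Since $G$ has at least $\frac{\delta m}{3}\binom m2$ edges,
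$$\sum_v r(v)b(v)\le\frac{m(m-1)(m-2-\delta m)}3.\tag3$$
Call a vertex *mixed* if it sees both colours. By (2), a mixed vertex satisfies
$$r(v)b(v)\ge(\delta m+1)(m-2-\delta m)>0.$$
Thus at most $m/(3\delta)$ vertices are mixed. All other vertices see the same colour, because any two of them form a pair. Let $F(G)$ be the component of that colour. ∎

From now on, the colour of $F(G)$ is *blue* and the other colour, if present, is *red*. We write $Y=Y(G)$. Every edge meeting $Y$ is blue, and by (2) every vertex has at least $\delta m$ blue neighbours.

The bound on $|Y|$ in Lemma 8 tends to zero as $\delta$ approaches $1/3$. For Theorem 3 we need a bound that does not.

**Lemma 11.** *If $G$ is an $(m,\delta,\rho,d)$ 3-graph with $\delta>1/3$, $\rho\le d/100$ and $m\ge9000/d$, then $|Y|\ge dm/2000$.*

*Proof.* Suppose not. For a mixed vertex $v$, choose a colour in which it has smaller degree, and call this its *minor colour*. Let $M(v)$ be its neighbourhood in that colour, and write $|M(v)|=(1/3+\varepsilon_v)m$, where $0<\varepsilon_v\le1/6$. Then
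$$r(v)b(v)\ge(2/9+\varepsilon_v/6)m^2-m/2.$$
The right side of (3) is at most $2m^3/9$, so
$$\sum_{v\text{ mixed}}\varepsilon_v\le\tfrac43|Y|+3<dm/1000.$$
Call $v$ *good* if it is mixed and $\varepsilon_v\le d/20$. Fewer than $m/50+m/2000<m/48$ vertices are not good.

Let $g$ be the number of good vertices. There are more than $gm/3$ ordered pairs $(u,v)$ with $u$ good and $v\in M(u)$. At most $gm/48$ of them have $v$ not good. An unordered pair of good vertices with different minor colours contributes exactly once, and there are at most $g^2/4\le gm/4$ such pairs. Hence some good vertex $u$ has a set $K\subseteq M(u)$ of at least $m/16$ good vertices whose minor colour is that of $u$.

For $v\in K$ we have $N(uv)\subseteq M(u)\cap M(v)$. So both $M(u)\setminus M(v)$ and $M(v)\setminus M(u)$ have size at most $dm/20$. If $vxy$ is an edge with $x\in M(u)$ and $y\notin M(u)$, then $vx$ and $vy$ have the same colour. This forces $x\in M(u)\setminus M(v)$ or $y\in M(v)\setminus M(u)$. Therefore
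$$e\big(K,\,M(u),\,V(G)\setminus M(u)\big)\le|K|\,dm^2/20.$$
As $|M(u)|(m-|M(u)|)\ge2m^2/9$, uniform density gives
$$\rho\ge\frac d{16}\Big(\frac29-\frac1{20}\Big)>\frac d{100},$$
a contradiction. ∎

### 3.3 The closed walk lemma

Closed walks of length not divisible by three at codegree $n/3$ are also studied in [11, 5]. We need one in the specified component $F(G)$.

*Proof of Lemma 9.* A closed walk of length $2\pmod3$ can be traversed twice. So suppose, for a contradiction, that every closed walk in $F(G)$ has length divisible by three.

Form a digraph on the ordered blue pairs, with an arc $(u,v)\to(v,w)$ whenever $uvw$ is a blue edge. Every arc lies in a directed triangle, so every weak component is strongly connected. Every directed closed walk has length divisible by three. Hence there is a function $\varphi$ from the ordered blue pairs to $\mathbb Z_3$ that increases by one along each arc.

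Set $\chi(u,v)=\varphi(u,v)-\varphi(v,u)$. For a blue edge $uvw$, the arcs $(u,v)\to(v,w)$ and $(w,v)\to(v,u)$ give
$$\chi(v,w)=\chi(u,v)-1,\qquad\text{or equivalently}\qquad\chi(v,u)+\chi(v,w)=2.\tag4$$
Split the blue neighbours of $v$ into the sets $C_i(v)=\{u:\chi(v,u)=i\}$ for $i\in\mathbb Z_3$. By (4), if $C_1(v)$ is nonempty then it has at least $\delta m$ elements. Likewise, if $C_0(v)\cup C_2(v)$ is nonempty then each of $C_0(v)$ and $C_2(v)$ has at least $\delta m$ elements. Since $3\delta>1$, exactly one of these alternatives holds.

Let $S$ be the set of vertices of the first kind and $T$ the set of the second kind. A vertex of $T$ has more than $2m/3$ blue neighbours, so (2) gives $T\subseteq Y$.

For a blue edge $uvw$, the values $\chi(u,v)$, $\chi(v,w)$ and $\chi(w,u)$ are distinct by (4). So every blue edge has exactly one vertex in $S$. Take a blue edge $uvw$ with $u\in S$. Then $N(vw)\subseteq S$ and $N(uv)\subseteq T$, which shows that $|S|,|T|>m/3$. But $e(S,S,T)=0$, because every edge meeting $T$ is blue. Now (1) gives $\rho>d/27$, contrary to admissibility. ∎

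### 3.4 The fractional matching lemma

The function $h$ arises here. If there is no perfect fractional matching, we find two sets with no blue pair between them. In the extremal case their sizes are $(\delta-1/3)m$ and $(1-\delta)m$, and they span no edge with a third set of size $\delta m$.

*Proof of Lemma 10.* Write $V=V(G)$ and $\alpha=\delta-1/3$. Suppose that $F(G)$ has no perfect fractional matching. By Farkas' lemma there is $w:V\to\mathbb R$ such that $\sum_v w(v)<0$, while every blue edge has nonnegative total weight.

Let $q$ be the $\lceil\delta m\rceil$-th largest vertex weight. Every set of at least $\delta m$ vertices contains one of weight at most $q$. Applying this to $N(uv)$ shows that $w(u)+w(v)\ge-q$ for each blue pair $uv$. Applying it to the blue neighbourhood of $u$ then gives $w(u)\ge-2q$. Some weight is negative, so $q>0$, and we rescale to make $q=2$. Thus:

- every weight is at least $-4$;
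- at least $\delta m$ vertices have weight at least $2$;
- every blue pair has total weight at least $-2$.

For $0<t<3$, let $A_t=\{v:w(v)<-1-t\}$ and $B_t=\{v:w(v)<t-1\}$. Each vertex satisfies
$$\min\{w(v),2\}+1=\int_0^3\big(\mathbf 1[v\notin B_t]-\mathbf 1[v\in A_t]\big)\,dt.$$
Summing over $v$ gives $\int_0^3(m-|A_t|-|B_t|)\,dt<m$. Fix $t$ with $|A_t|+|B_t|>2m/3$, and put $A=A_t$ and $B=B_t$. No blue pair joins $A$ to $B$. Moreover, for some $s\ge0$,
$$|B|=(1-\delta-s)m\qquad\text{and}\qquad|A|>(\alpha+s)m.\tag5$$
Let $D=\{v:w(v)<-1\}$. This set contains $A$ and spans no blue pair. We distinguish two cases.

**Case 1: $|D|\ge m/48$.** Since $e(D,D,Y)=0$, (1) gives $\rho\ge d|Y|/(2304m)$. Lemma 8 gives $|Y|\ge\alpha m/\delta\ge2\alpha m$, so $\rho\ge d\alpha/1152$ and (i) fails. Lemma 11 gives $|Y|\ge dm/2000$, so $\rho>10^{-7}d^2$ and (ii) fails. This is a contradiction.

**Case 2: $|D|<m/48$.** We first prove that $|Y|\ge m/6$. Let $I=\{v:w(v)<0\}$ and $J=V\setminus I$. Then $|I|<2m/3$, and
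$$0>\sum_v w(v)\ge2\delta m-|I|-3|D|$$
implies $|J|<m/3+m/16$.

Each $u\in I$ has at least $\delta m$ blue neighbours in $J$. This is immediate if $u$ has no blue neighbour in $I$. If it has such a neighbour $u'$, then $N(uu')\subseteq J$, because $I$ contains no blue edge. So $u$ has fewer than $m/16$ red neighbours in $J$, and fewer than $m^2/24$ red pairs join $I$ to $J$.

Choose $x\in A$ and let $L$ be its blue neighbourhood. Since $L\subseteq V\setminus B$ and $|B|>2m/3-|A|$, we have $|L|<m/3+m/48$. Since $x\in I$, we also have $|L\cap J|>m/3$, and hence $|J\setminus L|<m/16$.

For $v\in L\cap J$, the set $N(xv)$ consists of blue neighbours of $v$ in $L$. So $v$ has fewer than $m/48$ red neighbours in $L$. If $v\notin Y$, then by (2) it has more than
$$m/3-m/48-m/16=m/4$$
red neighbours in $I$. At most $m/6$ vertices of $J$ can have this many. Therefore $|Y|\ge m/6$, as claimed.

Now $e(A,B,Y)=0$ and $|B|>m/2$. By (1) and (5),
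$$\rho\ge d(\alpha+s)/12.$$
This rules out (i), so (ii) holds. In particular $\rho<10^{-7}d^2$, and the last inequality gives $\alpha+s\le d/5$.

Put $C=V\setminus B$, so that $|C|=(\delta+s)m$. Each vertex of $A$ has at least $\delta m$ blue neighbours, all in $C$, and so has at most $sm$ red neighbours in $C$. Any edge counted by $e(A,B,C)$ is red. Hence $e(A,B,C)\le|A||B|sm$. Uniform density and (5) now yield
$$\begin{aligned}
\rho&\ge(\alpha+s)(1-\delta-s)(d\delta-s)\\
&\ge d\,\delta(1-\delta)(\alpha+s)\Big(1-\frac{5s}{d}\Big)\\
&=d\,\delta(1-\delta)\Big(\alpha+s\Big(1-\frac{5(\alpha+s)}d\Big)\Big)\ \ge\ d\,h(\delta).
\end{aligned}$$
The second line uses $1-\delta-s\ge(1-\delta)(1-2s)$ and $d\delta-s\ge d\delta(1-3s/d)>0$. This contradicts (ii). ∎

## 4 Avoiding tight Hamilton cycles

We start from the space obstruction of Lin, Wang and Zhou [10, Lemma 3.3], which has two vertex classes and a random graph in one of them. Constructions from random two-colourings also appear in [3, 5, 13]. The new ingredient is a third class $Z$. Its vertices have large codegrees, but each is four times as costly to cover as a vertex of the large class.

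**Construction.** Given $0<d<1-1/\sqrt2$, fix $\theta$ with $1/\sqrt2<\theta<1-d$, taking $\theta=0.73$ if $d\le1/4$. Partition $n$ vertices into sets $X,Y,Z$ with
$$|Y|=\lceil\delta n\rceil+1\qquad\text{and}\qquad|Z|=|Y|-\lfloor n/3\rfloor+1.$$
Colour the pairs as follows.

- Every pair meeting $Y$ is blue.
- Each pair inside $X$ is red with probability $\theta$ and blue otherwise, independently of the other pairs.
- Every remaining pair is red.

The edges of $H$ are the red triangles, together with those blue triangles that meet $Y$.

**Proposition 12.** *$H$ has no tight Hamilton cycle.*

*Proof.* Consecutive edges of a tight cycle share a pair, so all its edges have the same colour. A Hamilton cycle meets $Y$ and must therefore be blue.

Give the vertices of $X$, $Y$ and $Z$ weights $1$, $-2$ and $4$ respectively. A blue edge has type $XXY$, $XYY$, $YYZ$ or $YYY$, so its weight is at most zero. Every vertex lies in exactly three edges of a Hamilton cycle, so the total vertex weight would be at most zero. However,
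$$|X|-2|Y|+4|Z|=n-3|Y|+3|Z|>0.\qquad∎$$

*Proof of Proposition 5.* Let $\gamma=1-\theta-d>0$. Choose $\delta_0\in(1/3,1/2)$ so that
$$\theta^2(1-\delta_0)>\delta_0\qquad\text{and}\qquad\delta_0-1/3\le\gamma/81.$$
This is possible because $\theta^2>1/2$. For $d\le1/4$ we have $\gamma\ge0.02$, so one choice works for all such $d$. Part (c) is Proposition 12. We show that (a) and (b) hold with probability tending to one.

For (b), a blue pair inside $X$ forms an edge with every vertex of $Y$. A pair with exactly one vertex in $Y$ forms an edge with every other vertex of $Y$, and a pair inside $Y$ forms an edge with every other vertex. So all blue pairs have codegree at least $\delta n$. By Hoeffding's inequality and a union bound, with high probability all red pairs have codegree at least
$$\theta^2|X|+|Z|-o(n)\ge\theta^2(1-\delta)n-o(n)>\delta n.$$

For (a), let $\pi(P_1,P_2,P_3)$ be the probability that three distinct vertices from the classes $P_1,P_2,P_3\in\{X,Y,Z\}$ form an edge. Up to order, its values are as follows.

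| type | $XXX$ | $XXY$ | $XXZ$ | $XYZ$, $YZZ$ | all others |
|---|---|---|---|---|---|
| $\pi$ | $\theta^3$ | $1-\theta$ | $\theta$ | $0$ | $1$ |

Since $\theta^3>1-\theta$, every nonzero value is at least $d+\gamma$. With high probability, the number of red pairs between any two subsets of $X$ is within $o(n^2)$ of its expectation. By the triangle counting lemma, all sets $X_1,X_2,X_3\subseteq V(H)$ then satisfy
$$\frac{d|X_1||X_2||X_3|-e(X_1,X_2,X_3)}{n^3}\le\Phi+o(1),$$
where
$$\Phi=\sum_{P_1,P_2,P_3}\big(d-\pi(P_1,P_2,P_3)\big)\prod_{i=1}^3\frac{|X_i\cap P_i|}{n}.$$
It remains to prove that $\Phi\le d\,h(\delta)+o(1)$. The expression $\Phi$ is affine in each of the nine numbers $|X_i\cap P|$. We may therefore assume that each $X_i$ is a nonempty union of classes. Note that $|Z|/n=\delta-1/3+o(1)$.

Suppose first that each $X_i$ contains $X$ or $Y$. Both of these classes have at least $n/3$ vertices, so some term of $\Phi$ is at most $-\gamma/27$. Every positive term involves $Z$, so the positive terms total at most $3|Z|/n\le\gamma/27+o(1)$. Thus $\Phi\le o(1)$.

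Otherwise we may assume by symmetry that $X_1=Z$. For $i=2,3$, put $w_i=|X_i\setminus Y|/n$ and $y_i=|X_i\cap Y|/n$. Up to $o(1)$, these numbers are at most $1-\delta$ and $\delta$ respectively. The table gives
$$\Phi\le\frac{|Z|}{n}\Big(d(w_2y_3+y_2w_3)-(\theta-d)(w_2w_3+y_2y_3)\Big).$$
The bracket is affine in each of its four variables, so we need only check their extreme values. If at most one of $w_2y_3$ and $y_2w_3$ is nonzero, the bracket is at most $d\,\delta(1-\delta)+o(1)$. If both are nonzero, all four variables are at their maxima, and the bracket equals
$$2d\,\delta(1-\delta)-(\theta-d)\big((1-\delta)^2+\delta^2\big)+o(1).$$
This is negative for large $n$, since $\theta>2d$.

In every case $\Phi\le d\,h(\delta)+o(1)$. As $\rho>d\,h(\delta)$, part (a) follows. ∎
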